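\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EX}{\mathbb{E}}

\title{Optimal bounds for monotonicity testing over hypergrids\\ with bounded range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the problem of deciding, with few queries, whether a function $f:[n]^d\to[r]$ is monotone or $\eps$-far from monotone. Chakrabarty and Seshadhri proved that adaptive, two-sided testers need $\Omega(\eps^{-1}\log(\eps n^d))$ queries when the range is unbounded. The smallest range for which this bound was known on general hypergrids, due to Belovs, has size superpolynomial in $n^d$ when $\eps$ is constant.

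We prove the same lower bound for a range of size $O(nd)$, and of size $O(n\sqrt d)$ for constant $\eps$. We also give a tester that matches it for every $\eps\ge 2n^{-d}$; the previous upper bound was $O(\eps^{-1}d\log n)$. For each fixed $d$, we show that the query complexity is $\Theta(\eps^{-1}\log(2+\eps\min\{n,r\}^d))$, which closes the gap between $\log r/\log\log r$ and $\log r$ on the line. For growing $d$ and small constant $\eps$, it is $\Theta(d\log\min\{n,r\})$ when $r\ge d^{1/2+\gamma}$, and within a factor $O(d^\gamma)$ of $\min\{r\sqrt d,d\}$ for all smaller $r$.
\end{abstract}

\section{Introduction}

Write $[n]=\{0,\dots,n-1\}$, order the hypergrid $[n]^d$ coordinate-wise by $\prec$, and put $N=n^d$. A pair $x\prec y$ is \emph{violated} by $f$ if $f(x)>f(y)$, and $f$ is \emph{monotone} if it violates no pair. The \emph{distance} of $f$ to monotonicity is the least fraction of its values that must be changed to make it monotone. Equivalently, it is the least fraction of points that meets every violated pair. We call $f$ \emph{$\eps$-far} if this distance is at least $\eps$.

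A \emph{tester} queries $f$, accepts monotone functions with probability at least $2/3$, and rejects $\eps$-far functions with probability at least $2/3$. It is \emph{one-sided} if it never rejects a monotone function, and \emph{non-adaptive} if it chooses all queries in advance. Let $Q=Q(n,d,r,\eps)$ be the query complexity of the best adaptive, two-sided tester for functions $f:[n]^d\to[r]$. Throughout, $n,r\ge2$ and $\log$ is to base $2$. We assume $n^{-d}\le\eps\le1/100$; decreasing $\eps$ below $n^{-d}$ does not change the problem. Our bounds are expressed through
\[
\Phi(s):=\eps^{-1}\log(2+\eps s^d).
\]

Chakrabarty and Seshadhri~\cite{CS14} proved a lower bound of $\Omega(\Phi(n))$ for the range $\mathbb N$. Their argument uses Ramsey's theorem, and they point out that it does not apply to bounded ranges. Our main result gives the same bound with $O(nd)$ values, along with a bound for smaller ranges.

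\begin{theorem}\label{thm:main}
Let $\Delta=\sqrt{d\cdot\min\{d,\log(1/\eps)\}}\le d$. There is an absolute constant $C$ such that
\[
Q=\Omega\big(\Phi(\min\{n,\ r/(C\Delta)\})\big).
\]
In particular, $\Omega(\eps^{-1}\log(\eps n^d))$ queries are needed whenever $r\ge Cn\Delta$.
\end{theorem}

When $\eps N=N^{o(1)}$, the quantity $\Phi(n)$ is asymptotically smaller than the known upper bound $O(\eps^{-1}d\log n)$. We show that $\Phi(n)$ is the right answer, and that a range of size $r$ limits the complexity much as a side length of $r$ would.

\begin{theorem}\label{thm:upper}
There is a non-adaptive, one-sided tester for $f:[n]^d\to\RR$ making $O(\Phi(n))$ queries.
\end{theorem}

\begin{theorem}\label{thm:range}
$Q=O(\Phi(12rd^2))$.
\end{theorem}

Theorem~\ref{thm:main} becomes trivial below $r=\sqrt d$, where the answer takes a different form.

\begin{theorem}\label{thm:small}
Let $r\le\sqrt d$. For each $\gamma>0$ there is an $\eps_\gamma>0$ such that $Q=\Omega_\gamma(rd^{1/2-\gamma})$ whenever $\eps\le\eps_\gamma$. For every $\eps$, we have $Q\le\eps^{-2}rd^{1/2+o(1)}$.
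\end{theorem}

Comparing these four bounds gives the following.

\begin{corollary}
\begin{enumerate}
\item If $r\ge Cnd$, then $Q=\Theta(\eps^{-1}\log(2+\eps n^d))$ for all $n,d,\eps$.
\item For each fixed $d$, we have $Q=\Theta(\eps^{-1}\log(2+\eps\min\{n,r\}^d))$ for all $n,r,\eps$. The same holds uniformly in $d$ if $r\ge(Cd)^2$ and $\eps\ge r^{-d/4}$.
\item Fix $\gamma>0$ and $\eps\le\eps_\gamma$. If $r\ge d^{1/2+\gamma}$, then $Q=\Theta(d\log\min\{n,r\})$. Otherwise $Q$ is within a factor $O(d^\gamma)$ of $\min\{r\sqrt d,d\}$.
\end{enumerate}
\end{corollary}

\subsection{Previous work}

Monotonicity testing began with Erg\"un et al.~\cite{EKK00} on the line and Goldreich et al.~\cite{GGL00} on the hypercube. Dodis et al.~\cite{DGL99} treated general hypergrids, and the $O(\eps^{-1}d\log n)$ tester is from~\cite{CS13}. For $d=1$, Belovs~\cite{Bel18} improved it to $O(\eps^{-1}\log(\eps n))$. Pallavoor, Raskhodnikova and Varma~\cite{PRV18} tested functions with $r$ values using $O(\eps^{-1}\log r)$ queries on the line and $O(\eps^{-1}d\log(d/\eps)\log r)$ on hypergrids.

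The closest lower bound to ours is that of Belovs~\cite{Bel18}, who replaced the Ramsey argument of Fischer~\cite{Fis04} and~\cite{CS14} by an explicit construction. He proved
\[
Q=\Omega\Big(\eps^{-1}\min\Big\{\log(\eps n^d),\ \frac{\log(\eps r)}{\log\log(\eps r)}\Big\}\Big).
\]
For constant $\eps$, this reaches $\Omega(d\log n)$ only at $r=N^{\Theta(\log\log N)}$. On the line it leaves a gap of $\log\log r$, and it is still the bound quoted for the range $[r]$ in~\cite{CMV26}. Communication complexity gives two bounds for small ranges. Blais, Brody and Matulef~\cite{BBM12} proved an adaptive bound of $\Omega(\min\{d,r^2\})$ on the hypercube, which Brody extended to $\Omega(d/\eps)$ (see~\cite{CS14}). Blais, Raskhodnikova and Yaroslavtsev~\cite{BRY14} proved $\Omega(d\log n)$ for the range $[nd]$, but only against non-adaptive testers. Theorem~\ref{thm:main} extends their bound to all testers, with the optimal dependence on $\eps$.

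For $r\le\sqrt d$, Black, Kalemaj and Raskhodnikova~\cite{BKR24} gave an $\widetilde O(\eps^{-2}r\sqrt d)$ tester on the hypercube, and a matching lower bound for non-adaptive, one-sided testers. For $r=2$, the lower bound in Theorem~\ref{thm:small} is due to Chen, Chen, Cui, Pires and Stockwell~\cite{CCCPS25}, and the upper bound to Black, Chakrabarty and Seshadhri~\cite{BCS23}. Our proof of that theorem builds directly on these three papers.

\subsection{Main ideas}

As in~\cite{CS14}, we write a point in binary and make the function decrease along one hidden bit. Belovs hides this bit by giving each bit its own random digit of the output, which is what makes his range large. We instead give each bit a random \emph{real weight}, add the weighted bits, and round. All $d$ axes can then share one short range, and a query reveals at most one linear measurement of the weights.

It remains to show that adaptive linear measurements cannot detect one corrupted weight. Lower bounds for adaptive sensing typically use Gaussian noise (see, e.g.,~\cite{PW13}). Here the noise must be bounded, since every weight must stay positive. We use a smooth bounded density, and arrange that corruptions of \emph{either sign} destroy monotonicity. Averaging over the sign cancels the first-order change in likelihood, and the second-order change is controlled by the number of queries. The factor $1/\eps$ comes from independent blocks, as in~\cite{CS14,Bel18}, and the range is shortened by truncation, as in~\cite{BBM12}.

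For Theorem~\ref{thm:upper}, we prove that a function needing $K$ changes has $\Omega(K)$ violated axis-parallel pairs, of power-of-two lengths, that form a graph of maximum degree $O(\log K)$. This bound depends on neither $n$ nor $d$. An entropy argument then shows that random subcubes find one of these pairs at the required cost.

\section{A lower bound for linear measurements}

A \emph{linear decision tree} is a deterministic adaptive algorithm with input $w\in\RR^m$. Each query specifies a vector $a$ and a Borel function $\psi$ with finite image, and is answered by $\psi(\langle a,w\rangle)$. Define the probability density
\[
\rho(t)=\tfrac{8}{3\pi}\cos^4t\quad\text{for }|t|<\pi/2,\qquad \rho(t)=0\quad\text{otherwise},
\]
and let $p(w)=\prod_{j=1}^m\rho(w_j)$.

\begin{theorem}\label{thm:linear}
Draw $w$ from $p$, and let $w'=w\pm Be_i$, where the sign and the coordinate $i$ are uniform and independent. Every linear decision tree of depth $q$ satisfies
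\[
\Pr[\text{accept }w]-\Pr[\text{accept }w']\le4B^2\sqrt{q/m}.
\]
\end{theorem}

\begin{claim}\label{clm:cos}
If $p(w)>0$ and $u\in\RR^m$, then
\[
\tfrac12\big(p(w+u)+p(w-u)\big)\ge p(w)\Big(1-2\sum_ju_j^2\sec^2w_j\Big).
\]
\end{claim}

\begin{proof}
Let $|t|<\pi/2$ and $|v|<\cos t$. Since $\cos t\le\pi/2-|t|$, both $t+v$ and $t-v$ lie in the support of $\rho$. The identity $\cos(t+v)\cos(t-v)=\cos^2t-\sin^2v$ gives
\[
\sqrt{\rho(t+v)\rho(t-v)}=\rho(t)(1-\sin^2v\,\sec^2t)^2\ge\rho(t)\max\{0,\,1-2v^2\sec^2t\}.
\]
The inequality between the outer terms also holds for $|v|\ge\cos t$, when the right side is zero. Multiply over all coordinates, and use $\prod_j\max\{0,1-a_j\}\ge1-\sum_ja_j$ for $a_j\ge0$. The AM--GM inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a leaf, and let $\Lambda\subseteq\RR^m$ be the set of inputs that reach it. Let $\Pi$ be the orthogonal projection onto the span of the vectors queried on the path to this leaf. The set $\Lambda$ is invariant under translation by $\ker\Pi$. So $w\pm Be_i\in\Lambda$ if and only if $w\pm B\Pi e_i\in\Lambda$.

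Apply Claim~\ref{clm:cos} with $u=B\Pi e_i$, and average over $i$. Since $\sum_i\Pi_{ji}^2=\Pi_{jj}$, we get
\[
\Pr[w'\in\Lambda]\ge\int_\Lambda p(w)\Big(1-\frac{2B^2}{m}\sum_j\Pi_{jj}\sec^2w_j\Big)\,dw.
\]
We have $\sum_j\Pi_{jj}^2\le\operatorname{tr}\Pi\le q$. By Cauchy--Schwarz, the inner sum is at most $\sqrt q\,Z(w)$, where $Z(w)=(\sum_j\sec^4w_j)^{1/2}$. This bound no longer depends on the leaf. Summing over accepting leaves, the difference of acceptance probabilities is at most $2B^2\sqrt q\,\EX Z/m$. Finally, $\EX\sec^4w_j=8/3$, so $\EX Z\le\sqrt{8m/3}\le2\sqrt m$.
\end{proof}

\section{Lower bounds}

Fix an integer $2\le s\le n$ such that $\lambda:=\log(\eps s^d)\ge6$. The main lemma of this section is the following.

\begin{lemma}\label{lem:hard}
For an absolute constant $C'$, if $r\ge C's\Delta$ then $Q=\Omega(\lambda/\eps)$.
\end{lemma}

\subsection{The partition into cells}

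We cut axis $i$ into $t_i$ intervals and assign it $k_i\ge0$ bits. A \emph{cell} is a product of intervals, one from each axis. Put $M=\sum_ik_i$, $k=\max_ik_i$ and $\sigma=(\sum_i(t_i-1)^2)^{1/2}$.

\begin{claim}\label{clm:cells}
These choices can be made so that:
(i) each interval on axis $i$ has length at least $2^{k_i}$;
(ii) each cell has at most $\eps N$ points;
(iii) $M$ is even and $M\ge\lambda/12$;
(iv) $(1+\sigma)4^k\sqrt d=O(s\Delta)$.
\end{claim}

\begin{proof}
We always take $k_i\le\lceil\frac13\log s\rceil$, so that $2^{k_i}\le s$ and $4^{k_i}\le4s$.

Suppose first that $\log(1/\eps)\le d/8$. Cut $2\lceil\log(1/\eps)\rceil\le d/2$ of the axes into two nearly equal halves, and leave the others whole. Assign $\lceil\frac13\log s\rceil$ bits to each of $2\lfloor d/4\rfloor\ge d/4$ whole axes, and no bits to the rest. A half has length at most $2n/3$, which gives (ii). Also $\sigma=O(\sqrt{\log(1/\eps)})$, and the other properties follow.

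Otherwise $\Delta\ge d/\sqrt8$. Let $M=2\lfloor\lambda/6\rfloor\le\frac d3\log s$, and distribute $M$ bits as evenly as possible among the axes. Let $u=\max\{1,\lfloor n/(2s)\rfloor\}$, so that $u\ge n/(4s)$ and $2u-1\le n/s$. Put $L_i=u4^{k_i}$. If $L_i\le n$, cut axis $i$ into intervals with lengths between $L_i$ and $2L_i-1$. If $L_i>n$, leave it whole. Then (i) holds, and every interval on axis $i$ has length at most
\[
2L_i-1\le(2u-1)(2\cdot4^{k_i}-1)\le(n/s)\,8^{k_i}.
\]
So a cell has at most $N8^M/s^d\le\eps N$ points. Finally $t_i4^{k_i}\le4s$ and $k\le k_i+1$. Hence $t_i4^k\le16s$ for all $i$, which gives (iv).
\end{proof}

\subsection{The hard distribution}

Number the intervals of each axis in increasing order. Let $h(x)$ be the sum of the numbers of the $d$ intervals containing the coordinates of $x$, and let $\bar h$ be the mean of $h$. If $x\prec y$ lie in different cells, then $h(x)<h(y)$.

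Call a cell \emph{central} if $|h-\bar h|\le2\sigma$ on it. The variance of $h$ is at most $\sigma^2/4$, so central cells cover at least $15N/16$ points. Group them greedily into \emph{classes}, closing a class once it has $8\eps N$ points, and add the leftover cells to the last class. By (ii), the number of classes is $G\ge(15/16-8\eps)/(9\eps)\ge1/(11\eps)$.

Suppose $x_i$ is at position $y\in[L]$ of an interval of length $L$. With $v=\lfloor L/2^{k_i}\rfloor\ge1$, define
\[
z_i(x)=\min\{\lfloor y/v\rfloor,\ 2^{k_i}-1\}.
\]
Let $z_{i,j}(x)$, for $0\le j<k_i$, be the binary digits of $z_i(x)$, least significant first.

Split the $M$ positions $(i,j)$ into $M/2$ ordered pairs. Let $w\in\RR^m$ have one coordinate $w_{c,\pi}$ for each class $c$ and pair $\pi$. Thus $m=GM/2=\Omega(\lambda/\eps)$. In the cells of class $c$, give the two positions of $\pi$ the weights $4+w_{c,\pi}$ and $4-w_{c,\pi}$. Writing $\omega_{i,j}$ for these weights, set
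\[
g_w(x)=\sum_{i,j}4^j\,\omega_{i,j}\,z_{i,j}(x).
\]
Let $\bar g_w(x)$ be the mean of $g_w$ over the cell of $x$, and let $R=\lceil10\cdot4^k\sqrt d\rceil$. On central cells, define
\[
f_w(x)=(2R+1)h(x)+\operatorname{clamp}_{[-R,R]}\big\lfloor g_w(x)-\bar g_w(x)\big\rfloor,
\]
where the clamp moves its argument to the nearest point of $[-R,R]$. Where $h<\bar h-2\sigma$, let $f_w$ be a fixed value below all these values. Where $h>\bar h+2\sigma$, let it be a fixed value above them. By (iv), all the functions $f_w$ map into one set of at most $(2R+1)(4\sigma+1)+2=O(s\Delta)$ integers.

\begin{proposition}\label{prop:dist}
Let $\|w\|_\infty<2$. Then $f_w$ is monotone. If $w'$ is obtained by adding $7$ or $-7$ to one coordinate of $w$, then $f_{w'}$ is $\eps$-far.
\end{proposition}

\begin{proof}
No pair with endpoints in different cells is violated, because $h$ increases along it. Inside a central cell, all weights lie in $(2,6)$. Incrementing $z_i$ turns on one bit $j$ and turns off the lower bits. This changes $g_w$ by at least $2\cdot4^j-6(4^j-1)/3>0$. So $f_w$ is monotone.

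For $w'$, the altered coordinate $w'_{c,\pi}$ has absolute value in $(5,9)$. Hence one position $(i,j)$ of $\pi$ has weight below $-1$ in class $c$, and all weights have absolute value at most $13$.

Fix a cell of class $c$, with $V$ points. Consider its points whose position on axis $i$ is less than $v2^{k_i}$. There are more than $V/2$ of them, and they split into pairs $(x,x+2^jve_i)$ whose bits differ only in $z_{i,j}$. Along each of these pairs, $g_{w'}$ drops by more than $1$.

For a uniform point of the cell, $g_{w'}$ is a sum of $d$ independent terms, each confined to an interval of length $5\cdot4^k$. Its standard deviation is therefore at most $R/4$. By Chebyshev's inequality, at most $V/16$ points are affected by the clamp. At least $V/4-V/16\ge V/8$ of the pairs are thus violated by $f_{w'}$. Summing over the class gives $\eps N$ disjoint violated pairs.
\end{proof}

\subsection{The final bound}

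\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Draw $w,w'$ as in Theorem~\ref{thm:linear}, with $B=7$. By Proposition~\ref{prop:dist}, a $q$-query tester accepts $f_w$ with probability at least $1/3$ more than it accepts $f_{w'}$. Some fixing of its coins preserves this gap. For each $x$ in a central cell, $g_w(x)-\bar g_w(x)$ is an affine function of $w$, and elsewhere $f_w(x)$ does not depend on $w$. So the resulting algorithm is a linear decision tree. Therefore $196\sqrt{q/m}\ge1/3$, and $q=\Omega(m)=\Omega(\lambda/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=2C'$ and $s=\min\{n,\lfloor r/(C'\Delta)\rfloor\}$. If $\eps s^d\ge64$, apply Lemma~\ref{lem:hard}. Otherwise we need only $Q=\Omega(1/\eps)$. The grid contains at least $N/3$ disjoint pairs $(x,x+e_1)$, from which we form $\Omega(1/\eps)$ groups of $\lceil\eps N\rceil$ pairs. The indicator of the lower endpoints of any one group is $\eps$-far. Distinguishing a random such indicator from the zero function takes $\Omega(1/\eps)$ queries.
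\end{proof}

\section{Upper bounds}

Let $K\ge1$ be the number of values of $f$ that must be changed to make it monotone. A pair of the form $(x,x+2^je_i)$ is called \emph{dyadic}. Theorem~\ref{thm:upper} rests on the following statement.

\begin{lemma}\label{lem:degree}
There is a set of at least $K/32$ violated dyadic pairs in which no point occurs more than $48\log(3K)$ times.
\end{lemma}

\subsection{Violations of small degree}

A set $U$ is \emph{convex} if $x\prec z\prec y$ and $x,y\in U$ imply $z\in U$.

\begin{definition}
A \emph{piece} consists of a convex set $U$, a threshold $\theta$, and a set $\mathcal M$ of disjoint pairs $x\prec y$ in $U$ with $f(x)>\theta\ge f(y)$. Its \emph{Boolean function} $b$ equals $\mathbf 1[f>\theta]$ on $U$. Outside $U$, it equals $1$ exactly at the points lying above some point of $U$.
\end{definition}

The function $b$ violates all pairs of $\mathcal M$. Moreover, \emph{every pair violated by $b$ lies in $U$ and is violated by $f$}. Indeed, suppose $x\prec y$, $b(x)=1$ and $b(y)=0$. Then $x$ lies in or above $U$, which forces $y\in U$. Convexity now gives $x\in U$.

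The next claim is a variant of the Boolean decomposition of~\cite{BKR24}. The convexity and the size bound are what we need in addition.

\begin{claim}\label{clm:pieces}
There are pieces with disjoint sets $U_j$ such that $\sum_j|\mathcal M_j|\ge K/2$. Their number is at most the number of values of $f$. If $f$ is injective, then $|U_j|\le3|\mathcal M_j|$ for all $j$.
\end{claim}

\begin{proof}
Let $g$ be a monotone real function minimizing $\sum_x|f(x)-g(x)|$. We may assume that every value of $g$ is a value of $f$. Indeed, the objective is locally linear in any other value, so that value can be moved at no cost until it meets a value of $f$ or another value of $g$.

Each level set $U=g^{-1}(c)$ is convex. Let $S$ and $T$ be its subsets on which $f>c$ and $f<c$. For $A\subseteq S$, let $A^\uparrow$ consist of the points of $U$ in or above $A$. Raising $g$ slightly on $A^\uparrow$ preserves monotonicity. By minimality,
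\[
|A^\uparrow\setminus S|\ge|A^\uparrow\cap S|\ge|A|.
\]
By Hall's theorem, $S$ can be matched upwards into $U\setminus S$. Symmetrically, $T$ can be matched downwards into $U\setminus T$. The larger matching makes $U$ a piece with $|\mathcal M|=\max\{|S|,|T|\}$. Discard the pieces with $\mathcal M=\emptyset$.

Since $f$ and $g$ differ at $K$ or more points, $\sum_j|\mathcal M_j|\ge K/2$. If $f$ is injective, then $|U|\le|S|+|T|+1\le3|\mathcal M|$.
\end{proof}

A bound of the following kind is proved in~\cite{CS13}. We give a short proof for all $n$, using the sorting method of~\cite{GGL00,DGL99}.

\begin{claim}\label{clm:boolean}
A Boolean function $b$ on $[n]^d$ that violates $V$ dyadic pairs can be made monotone by changing at most $8V$ values.
\end{claim}

\begin{proof}
First let $d=1$. Extend $b$ to $\mathbb Z$ by zeros on the left and ones on the right. Let $V(t)$ count the violated pairs at distance $t$. Then $V(t+t')\le V(t)+V(t')$, so $V(t)\le\sum_jV(2^j)=V$ for every $t$.

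Let $\theta$ be the half-integer where the sorted version of $b$ switches from $0$ to $1$. For some $k$, there are $k$ ones to the left of $\theta$ and $k$ zeros to its right, and sorting changes these $2k$ values. Assume $k\ge1$. Suppose $a$ of the ones and $a'$ of the zeros are more than $2k$ away from $\theta$. Each such point forms a violated pair with at least $k$ of the next $2k$ points towards $\theta$. The remaining ones and zeros all form violated pairs with each other. This gives at least
\[
ak+a'k+(k-a)(k-a')\ge k^2
\]
distinct violated pairs at distance at most $4k$. So $V(t)\ge k/4$ for some $t$, and $2k\le8V$.

For general $d$, sort all lines along axis $1$, then along axis $2$, and so on. Sorting two parallel lines minimizes, among all their rearrangements, the number of positions where the first has a $1$ and the second a $0$. Hence sorting along one axis does not increase the number of violated pairs of any given length along another. So the final function is monotone. By the case $d=1$, step $i$ changes at most $8$ times as many values as $b$ has violated dyadic pairs along axis $i$.
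\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Break ties between values of $f$ according to a linear extension of $\prec$. This makes $f$ injective without changing the violated pairs. Take a piece $(U,\theta,\mathcal M)$ from Claim~\ref{clm:pieces}, and note that $|U|\le3|\mathcal M|\le3K$.

For $x\in U$, let $D^+(x)$ count the points $x+2^je_i$ in $U$, and let $D^-(x)$ count the points $x-2^je_i$ in $U$. The line through $x$ along axis $i$ meets $U$ in an interval, say of size $\ell_i(x)$. Thus $D^\pm(x)\le2\sum_i\log\ell_i(x)$. For $X$ uniform in $U$, the chain rule for entropy gives
\[
\sum_i\EX\log\ell_i(X)=\sum_iH\big(X_i\mid(X_{i'})_{i'\ne i}\big)\le H(X)\le\log(3K).
\]
Let $U'$ be the set of points of $U$ at which both $D^+$ and $D^-$ are at most $24\log(3K)$. By Markov's inequality, $|U\setminus U'|\le|U|/6\le|\mathcal M|/2$. So at least half the pairs of $\mathcal M$ lie in $U'$.

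The set $U'$ is again convex. To see this, let $x\prec z$ lie in $U$. If $z+2^je_i\in U$, then $x+2^je_i\in U$ by convexity. Hence $D^+$ is non-increasing on $U$, and likewise $D^-$ is non-decreasing. (Lehman and Ron~\cite{LR01} compare degrees in a similar way.)

Thus $U'$, with the surviving pairs, is a piece. Applying Claim~\ref{clm:boolean} to its Boolean function gives at least $|\mathcal M|/16$ dyadic pairs in $U'$ that are violated by $f$. Each point $x$ is in at most $D^+(x)+D^-(x)\le48\log(3K)$ of them. Take the union over all pieces.
\end{proof}

\subsection{The tester for arbitrary ranges}

For a set $I$ of coordinates of a Boolean cube, the \emph{$I$-subcubes} are obtained by fixing all coordinates outside $I$.

\begin{claim}\label{clm:sample}
Let $E$ be a nonempty set of edges of a Boolean cube, with maximum degree at most $L$ and $2|E|\le2^L$. Put each coordinate in $I$ independently with probability $1/L$. The expected number of $I$-subcubes containing an edge of $E$ is at least $|E|/(16L)$.
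\end{claim}

\begin{proof}
Let $\deg(x)$ be the degree of $x$ in $E$, and let $\deg_I(x)$ count only the edges with direction in $I$. Let $W_I(x)$ be the total degree of the $I$-subcube through $x$. For $\deg(x)>0$, put $\beta_I(x)=W_I(x)/\deg(x)\ge1$.

Let $X$ be a random endpoint of a random edge of $E$. For fixed $I$,
\[
\EX\log\beta_I(X)=H(X_I\mid X_{\bar I})\le\sum_{i\in I}H(X_i\mid X_1,\dots,X_{i-1}).
\]
Averaging over $I$ gives
\begin{equation}\label{eq:entropy}
\EX\log\beta_I(X)\le H(X)/L\le1.
\end{equation}

Write each edge as $e=\{x_e,y_e\}$ with $\deg(x_e)\ge\deg(y_e)$. If the direction $\tau$ of $e$ is in $I$, give $e$ the charge $\deg(x_e)/(W_I(x_e)\deg_I(x_e))$. The edges inside any one subcube have total charge at most $1$. It therefore suffices to bound the expected total charge from below.

Conditioned on $\tau\in I$, we can write $I=J\cup\{\tau\}$, where $J$ is an unconditioned copy of $I$. Then $W_I(x_e)\le W_J(x_e)+W_J(y_e)$, so the reciprocal of the charge is at most
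\[
\big(\beta_J(x_e)+\beta_J(y_e)\big)\big(1+\deg_J(x_e)\big)\le2\beta_J(x_e)\beta_J(y_e)\big(1+\deg_J(x_e)\big).
\]
Take $e$ uniform in $E$. By~\eqref{eq:entropy} and $\EX\deg_J(x_e)\le1$, the logarithm of the right side has expectation at most $1+2+1=4$. By Jensen's inequality, the average conditional charge is at least $1/16$. Since $\Pr[\tau\in I]=1/L$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $K_0=\eps N\ge1$, $L=\lceil\log(3K_0)\rceil$ and $\ell=\lceil\log n\rceil$. Choose independent uniform shifts $\xi_i\in[2^\ell]$. Embed the grid in $\{0,1\}^{d(\ell+1)}$ by writing each $x_i+\xi_i$ in binary.

Now perform $L$ independent rounds. In each, choose $I$ as in Claim~\ref{clm:sample}, select each $I$-subcube independently with probability $1/K_0$, and query all grid points in the selected subcubes. Reject if two queried points form a violated pair. The expected number of queries is at most $LN/K_0=O(\Phi(n))$.

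Suppose $K\ge K_0$. Greedy edge coloring splits the pairs of Lemma~\ref{lem:degree} into at most $96\log(3K)$ matchings. Since $K/\log(3K)$ is increasing for $K\ge1$, the $L$ largest matchings contain at least $K_0/3072$ pairs.

A pair $(x,x+2^je_i)$ is embedded as an edge when bit $j$ of $x_i+\xi_i$ is zero, which has probability $1/2$. So with probability at least $1/3$, a quarter of our pairs become edges. In that case, keep a set $E$ of exactly $\lceil K_0/12288\rceil\le K_0$ of them. It satisfies the hypotheses of Claim~\ref{clm:sample}.

If $Y\le K_0$ subcubes contain an edge of $E$, one of them is selected with probability at least $Y/(2K_0)$. Hence each round rejects with probability $\Omega(1/L)$, and the whole procedure rejects with probability $\Omega(1)$. Repeat it a constant number of times. Accept without querying if the chosen query set exceeds a large constant times the bound on its expected size.
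\end{proof}

\subsection{The tester for bounded ranges}

We use the dimension reduction theorem of Chakrabarty, Dixit, Jha and Seshadhri~\cite{CDJS17}: if $f:[n]^d\to\RR$ is $\eps$-far, then its restriction to a uniformly random axis-parallel line has expected distance at least $\eps/(4d)$. On each line we run a version of the binary search test~\cite{EKK00,PRV18} that exploits known bounds on $f$.

\begin{claim}\label{clm:line}
Let $a,b:[n]\to\mathbb Z$ be known monotone functions, and let $f:[n]\to\mathbb Z$ satisfy $a\le f\le b$. There is a test that rejects $f$ with probability at least its distance to monotonicity. If $f$ is monotone, the test accepts and makes $O(\EX_x\log(1+b(x)-a(x)))$ queries in expectation.
\end{claim}

\begin{proof}
Delete the points where $a=b$, since they are in no violated pair. Cut the rest greedily into segments. The segment starting at $x_0$ consists of all $y\ge x_0$ with $a(y)<b(x_0)$, and we call $c=b(x_0)$ its \emph{center}. Each of its points has $a(y)<c\le b(y)$, so $|f(y)-c|\le b(y)-a(y)$.

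If consecutive segments start at $x_0,x_1,x_2$, and $x<x_1$ and $y\ge x_2$, then $f(x)\le b(x_1)\le a(x_2)\le f(y)$. So every violated pair lies in a \emph{window}, by which we mean the union of two consecutive segments (or the only segment, if there is just one).

Pick a uniform $x\in[n]$. For each of the at most two windows $W$ containing it, renumber $W$ consecutively and search for $x$, starting from the interval $[u,u']=W$. Reject unless $f(u)\le f(x)\le f(u')$. Stop if $f(u)=f(u')$ or $u'-u\le1$. Otherwise, for the midpoint $v$, continue with $[u,v]$ if $x\le v$, and with $[v,u']$ if $x>v$.

Suppose neither of $x<y$ in $W$ is rejected. Their searches either stop together or are separated by a midpoint, and in both cases $f(x)\le f(y)$. So the rejected points meet every violated pair, which gives the rejection probability.

Now let $f$ be monotone. If $x$ is the $i$th point from the nearer end of its level set in $W$, its search takes $O(1+\log(|W|/i))$ steps. Over a level set of size $\ell$, this averages to $O(1+\log(|W|/\ell))$. The mean cost in $W$ is thus $O(1+H(f(X)))$, for $X$ uniform in $W$. We can encode $f(X)$ by naming the segment and giving a prefix code for $f(X)-c$. Since $b-a\ge1$ on $W$, this takes $O(\log(1+b(X)-a(X)))$ bits. Summing over the windows proves the claim.
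\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $\eta=6rd\eps^{1/d}$. We first find monotone functions $a\le b$ with $\EX(b-a)\le\eta$, such that $a\le f\le b$ if $f$ is monotone. (A similar first step is used for Boolean functions in~\cite{BeRY14}.) If $\eps^{-1/d}<3$, take $a=0$ and $b=r-1$.

Otherwise let $t=\lfloor\eps^{-1/d}\rfloor-1\ge\eps^{-1/d}/3$. If $n\le t+1$, we can read all of $f$. If not, let $u=\lceil(n-1)/t\rceil\le2n/t$, and let $\Gamma\subseteq[n]$ consist of $n-1$ and the multiples of $u$. Query the at most $(t+1)^d\le1/\eps$ points of $\Gamma^d$, and reject if they contain a violated pair.

Let $a(x)$ be the value of $f$ at $x$ rounded down to $\Gamma^d$. Let $b(x)=a(x')$, where $x'_i=\min\{x_i+u,n-1\}$. For uniform $x$, the distribution of $x'$ is within total variation distance $du/n$ of uniform. Hence $\EX(b-a)\le rdu/n\le\eta$, and the other properties are immediate.

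Next, query $O(1/\eps)$ random points, and reject if any has $f(x)\notin[a(x),b(x)]$. Let $f'$ be $f$ clamped to $[a,b]$. If $f$ is $\eps$-far, then either this step rejects with high probability or $f'$ is $\eps/2$-far. Finally, apply Claim~\ref{clm:line} to $f'$ on $O(d/\eps)$ random lines. By dimension reduction, this rejects an $\eps/2$-far $f'$ with high probability.

For monotone $f$, Jensen's inequality bounds the expected number of queries by
\[
O\big(\eps^{-1}(1+d\log(1+\eta))\big).
\]
We reject if ten times this bound is exceeded. If $d\eta\le1$, the bound is $O(1/\eps)$. Otherwise $(1+\eta)^d\le(2d\eta)^d=\eps(12rd^2)^d$. In both cases it is $O(\Phi(12rd^2))$.
\end{proof}

\section{Very small ranges}

We now prove Theorem~\ref{thm:small}. Assume $2\le r\le\sqrt d$ and that $d$ is large. For the lower bound, we place a multilevel Talagrand function of~\cite{CCCPS25} in each of the thin slabs used in~\cite{BKR24}, and lengthen its terms to suit the slab. The construction and the plan of the analysis come from~\cite{CCCPS25}. The parameters differ, so we give a full proof.

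\subsection{The hard distribution}

Our functions depend only on the bits $y_i=\mathbf 1[x_i\ge\lceil n/2\rceil]$. For uniform $x$, these are independent with mean $p\in[1/3,1/2]$. Fix an integer $\ell>1/\gamma$, and put $\delta=\lceil2\sqrt d/r\rceil\ge2$ and $W=\lfloor d/\delta\rfloor$.

For $0\le k<\lfloor r/2\rfloor$, \emph{slab} $k$ consists of the $y$ with $m\le|y|<m+\delta$, where $m=\lfloor pd\rfloor+k\delta$. Together the slabs span $\Theta(\sqrt d)$ levels. We set $f=0$ below them and $f=r-1$ above them. On slab $k$, the value is $2k$ plus a bit defined as follows.

Put $m_1=m+\delta$, $m_0=d-m$ and $F_b=\lfloor\frac14(d/m_b)^W\rfloor$ for $b\in\{0,1\}$. Build a tree of depth $2\ell$ whose internal levels consist alternately of \emph{$1$-nodes} and \emph{$0$-nodes}. A $b$-node has $F_b$ children. Each child $u$ is labeled by a tuple $T_u$ of $W$ independent uniform coordinates, and $y$ \emph{activates} $u$ if $y_i=b$ for all $i\in T_u$.

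The point $y$ starts at the root. At a $b$-node, it outputs $1-b$ if it activates no child, and outputs $b$ if it activates at least two. Otherwise it moves to the activated child. Each leaf $u$ has an independent uniform bit $\beta_u$. In the \emph{yes} distribution, a point reaching $u$ outputs $\beta_u$. In the \emph{no} distribution, it outputs $\beta_u\oplus y_s$, for one uniformly random coordinate $s$ shared by all leaves of all trees.

\begin{claim}\label{clm:far}
Every yes function is monotone. For some $\eta=\eta(\ell)>0$, a no function is $\eta$-far with probability at least $\eta$.
\end{claim}

\begin{proof}
As $y$ increases, its set of activated children grows at a $1$-node and shrinks at a $0$-node. Monotonicity follows by induction from the leaves.

A point of the slab has between $m_b-\delta\ge d/4$ and $m_b$ coordinates equal to $b$. So the expected number of children it activates at any node lies in $[e^{-4}/8,\,1/4]$. Let $y$ and $y+e_s$ lie in the same slab. At each node, the children activated by one of them include those activated by the other. They therefore move to the same child with probability at least $\frac34\cdot e^{-4}/8$. With probability $2^{-O(\ell)}$, they reach a common leaf with $\beta_u=1$ and form a violated pair.

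At least half of the levels of each slab are not its top level, and each level has probability $\Omega(1/\sqrt d)$. So $\Omega(N)$ of the disjoint grid pairs $(x,x+\lceil n/2\rceil e_s)$ map to such pairs $(y,y+e_s)$. The expected distance is thus $2^{-O(\ell)}$, which proves the claim.
\end{proof}

Run a deterministic algorithm with $q\le d$ queries on a yes function. Let $R_v$ be the set of its queries that reach node $v$, and put $\kappa=8\delta\ln d$.

\begin{claim}\label{clm:agree}
With probability at least $1-4\ell/d^2$, the following holds for every $b$-node $v$ and every child $u$ of $v$. The queries in $R_u$ all equal $b$ on some common set of at least $m_b-\kappa|R_v|$ coordinates.
\end{claim}

\begin{proof}
Fix $v$, and condition on everything except the labels of its children. This determines whether $v$ is ever reached; suppose it is. Fix a child $u$, and condition also on the labels of its siblings.

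Let $P$ be the set of times at which the query reaches $v$ and activates $u$. The entire run is determined by $P$. So each of the at most $q^j$ possible sets $P$ of size $j\ge1$ determines the set $A_P$ of coordinates on which its queries all equal $b$. Moreover, $P$ can occur only if $T_u\subseteq A_P$. If $|A_P|<m_b-\kappa j$, this has probability at most
\[
(m_b/d)^We^{-\kappa jW/d}\le F_b^{-1}d^{-4j}.
\]
Sum over $P$, $j$ and $u$. Given that $v$ is reached, the probability that $|A_P|<m_b-\kappa|P|$ for some child is at most $2d^{-3}$. Otherwise the assertion holds at $v$, because $R_u\subseteq P\subseteq R_v$. Finally, at most $2\ell q$ internal nodes are reached in any run.
\end{proof}

\subsection{The final bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}]
Take $\eps_\gamma=\eta$, and amplify the tester to error $\eta/4$. By Claim~\ref{clm:far}, some fixing of its coins distinguishes the two distributions with advantage $\eta/2$. We may assume that it makes $q\le d$ queries.

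Let $D$ be the set of coordinates on which two queries reaching a common leaf differ. Given the trees and $s$, any transcript with $s\notin D$ has the same probability under both distributions. Since $s$ is independent of the yes run, the advantage is at most $\EX|D|/d$, computed in that run.

Assume the event of Claim~\ref{clm:agree}. Let $u$ be a reached node at positive even depth, with grandparent $g$. Apply the claim to $u$ and to its parent. As $m_0+m_1\ge d$, the queries in $R_u$ disagree on at most $2\kappa|R_g|$ coordinates. Call $u$ \emph{heavy} if $|R_u|\ge q^{-1/\ell}|R_g|$. The path to any reached leaf contains a heavy node, since otherwise fewer than one query would reach the leaf. Hence
\[
|D|\le\sum_{u\text{ heavy}}2\kappa q^{1/\ell}|R_u|\le2\kappa\ell\,q^{1+1/\ell}.
\]
It follows that $q^{1+1/\ell}=\Omega_\ell(d/\kappa)=\Omega_\ell(r\sqrt d/\log d)$. Using $q\le d$ and $1/\ell<\gamma$, we get $q=\Omega_\gamma(rd^{1/2-\gamma})$.
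\end{proof}

For the upper bound we use two results of Black, Chakrabarty and Seshadhri on Boolean functions.
\begin{itemize}
\item \cite{BCS20}: Restrict a Boolean function on $[n]^d$ to a random subgrid formed from $k$ independent uniform samples on each axis. In expectation, its distance decreases by at most $O(d/k^{1/7})$.
\item \cite{BCS23}: Let $k\le\operatorname{poly}(d)$ be a power of two. There is a distribution on comparable pairs of $[k]^d$ under which every Boolean function of distance $\alpha\ge d^{-1/2}$ has a violation with probability at least $\alpha^2d^{-1/2-o(1)}$. (Their test examines a constant number of pairs; choose one of them at random.)
\end{itemize}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:small}]
If $r>\eps\sqrt d/8$, the bound $O(\eps^{-1}d\log d)$ from Theorem~\ref{thm:range} suffices. Otherwise, choose a power of two $k\le\operatorname{poly}(d)$ for which the loss in the first result is at most $1/d$. Sample a subgrid, sample a pair in it using the second result, and reject if $f$ violates the pair.

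Let $f$ be $\eps$-far. Claim~\ref{clm:pieces} gives at most $r$ pieces, whose Boolean functions have distances summing to at least $\eps/2$. Let $\alpha_j$ be the distance of the $j$th function on the subgrid, so that $\sum_j\EX\alpha_j\ge\eps/2-r/d\ge3\eps/8$. These functions violate disjoint sets of pairs, all of which are violated by $f$. By Cauchy--Schwarz, the rejection probability is at least
\[
d^{-1/2-o(1)}\sum_j\Big(\EX\alpha_j^2-\frac1d\Big)\ge d^{-1/2-o(1)}\Big(\frac{9\eps^2}{64r}-\frac rd\Big)\ge d^{-1/2-o(1)}\,\frac{\eps^2}{8r}.
\]
Repeating the test $\eps^{-2}rd^{1/2+o(1)}$ times completes the proof.
\end{proof}

\section{Conclusion}

We have determined the query complexity of monotonicity testing on hypergrids up to a constant factor in two complete settings: for all $n,d,\eps$ once the range has size $Cnd$, and for all $n,r,\eps$ in each fixed dimension. For small constant $\eps$, the bounds are also tight whenever $r\ge d^{1/2+\gamma}$.

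We do not obtain a tight formula in all four parameters. The arguments of $\Phi$ in Theorems~\ref{thm:main} and~\ref{thm:range} differ by a factor polynomial in $d$, which can matter when $r\eps^{1/d}$ is at most polynomial in $d$. That regime contains Boolean monotonicity testing. There our bounds inherit the $d^\gamma$ gap of the Boolean results, and the dependence on $\eps$ remains open. It would also be interesting to know whether $\Theta(d\log(r/\sqrt d))$ is the answer for large $n$ and $r$ just above $\sqrt d$, and whether Theorem~\ref{thm:linear} gives bounded-range lower bounds for other properties, such as convexity.

\end{document}
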